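\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathbb{X}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Multi-dimensional coupled systems]{Entropy and dimensions of multi-dimensional coupled multiplicative integer systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A coupled system is the intersection of a multiplicative integer system with an additive shift of finite type. Ban, Hu and Lin found its entropy for one multiplier and left open the case of several multipliers, such as $x_jx_{j+1}=x_jx_{2j}x_{3j}=0$. We treat all finite families of affine constraints with a safe symbol. We obtain the entropy and the Hausdorff dimension, both with error bounds, and decide when the Hausdorff and Minkowski dimensions agree. The method also gives the dimension spectrum of multiple ergodic averages of an arbitrary continuous function on the full shift.

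Without a safe symbol the entropy can fail to exist, even when the additive shift is mixing. However, the formulas hold for every nonempty system once violations of density zero are tolerated.
\end{abstract}

\maketitle

\section{Introduction}

Multiplicative integer systems came out of the work of Fan, Liao and Ma \cite{FLM} on level sets of multiple ergodic averages. They are not shift invariant, so even the existence of their Minkowski dimension needs proof, and their Hausdorff dimension is usually smaller \cite{KPS,PSSS}. Let $\A=\{0,\dots,N-1\}$ with $N\ge2$, and give $\A^{\N}$ the metric $N^{-\min\{n:\,x_n\ne y_n\}}$. If $X_n$ is the set of prefixes of length $n$ of points of $\X\subseteq\A^{\N}$, then
\[
h(\X)=\lim_{n\to\infty}\frac1n\log|X_n|\qquad\text{and}\qquad \dim_M\X=\frac{h(\X)}{\log N},
\]
provided that the limit exists.

Our starting point is the paper of Ban, Hu and Lin \cite{BHL} on
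\[
\X_\Gamma^A=\Bigl\{x\in\Sigma_A\ \Big|\ x_j\prod_{\gamma\in\Gamma}x_{\gamma j}=0\text{ for all }j\ge1\Bigr\},
\]
where $\Gamma$ is a finite nonempty set of integers greater than $1$ and $\Sigma_A\subseteq\{0,1\}^{\N}$ is a shift of finite type. They computed the entropy when $\Sigma_A$ is the full shift. For $\Gamma=\{Q\}$ and $\Sigma_A$ the golden mean shift $\Sigma_G$, they expressed it as a limit of pattern counts with error $O(kQ^{-k})$ \cite[Theorem 1.4]{BHL}. The multi-dimensional coupled case, whose model is
\begin{equation}\label{model}
\X_{2,3}^G=\{x\in\{0,1\}^{\N}\mid x_jx_{j+1}=0\text{ and }x_jx_{2j}x_{3j}=0\text{ for all }j\ge1\},
\end{equation}
is left open in \cite[Section 4]{BHL}. The obstacle there is to cut $\N$ into independent lattices while discarding few sites.

We explain our approach on \eqref{model} first. Let $1,2,3,4,6,8,\dots$ be the numbers $q=2^a3^b$, and attach to each $q$ a row of $q$ consecutive integers starting at $ql$. The first five rows are
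\[
\{l\},\quad\{2l,2l+1\},\quad\{3l,\dots,3l+2\},\quad\{4l,\dots,4l+3\},\quad\{6l,\dots,6l+5\}.
\]
The additive constraint acts along the rows, and the multiplicative constraint acts between them in a way that does not depend on $l$. As $l$ varies these lattices overlap, but they do so evenly: the lattices with $k$ rows cover every large integer exactly $k$ times. The three steps of \cite{BHL} can therefore be replaced by the following.
\begin{enumerate}
\item[(I)] Cover the integers evenly by overlapping lattices.
\item[(II)] Deduce upper bounds from Shearer's inequality.
\item[(III)] Let each site choose one of its lattices at random, so that neighbouring sites usually agree, and deduce lower bounds from Shearer's inequality again.
\end{enumerate}

These steps apply in the following generality. A \emph{rule} consists of distinct integer pairs $(a_t,b_t)$, $1\le t\le r$, with \emph{slopes} $a_t\ge1$ and \emph{offsets} $b_t\ge0$, together with a word $w\in\A^r$. For $j\ge1$, its $j$-th \emph{instance} occupies the sites $a_tj+b_t$, and $x$ \emph{violates} the instance if $x_{a_tj+b_t}=w_t$ for all $t$. A \emph{system} $\X$ is the set of sequences that violate no instance of a given finite, possibly empty, family of rules. We always assume $\X\neq\emptyset$.

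The symbol $0$ is \emph{safe} if it occurs in none of the words $w$. A system has such a description exactly when it is preserved by changing symbols to $0$. This covers $\X_\Gamma^A$ for every $\Gamma$ and every $\Sigma_A$ that is \emph{hereditary}, that is, preserved by changing $1$ to $0$. In particular it covers \eqref{model}.

Choose multiplicatively independent integers $1<p_1<\dots<p_d$, $d\ge1$, such that the semigroup
\[
\M=\{p_1^{m_1}\cdots p_d^{m_d}\mid m_i\ge0\}=\{1=q_1<q_2<\cdots\}
\]
contains all slopes. The blank lattice with $k$ rows is
\[
L_k=\{(q,i)\mid q\in\{q_1,\dots,q_k\},\ 0\le i<q\}.
\]
The instance of a rule \emph{anchored} at $(q,i)\in L_k$ occupies the cells $(a_tq,a_ti+b_t)$. It counts as an instance of $L_k$ if all these cells lie in $L_k$. Let $\Sigma_k\subseteq\A^{L_k}$ be the set of \emph{admissible} patterns, those that violate no instance of $L_k$. Constants $C$ depend only on the rules, $N$ and $\M$.

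\begin{theorem}\label{thm:entropy}
If $0$ is safe, then $h(\X)$ exists and
\begin{equation}\label{limit}
h(\X)=\lim_{k\to\infty}\frac{\log|\Sigma_k|}{q_1+\dots+q_k}.
\end{equation}
Moreover, with $W_K=\{k\mid q_K\le q_k<p_1q_K\}$,
\begin{equation}\label{rate}
\Bigl|h(\X)-\frac1{|W_K|}\sum_{k\in W_K}\Bigl(\frac1{q_k}-\frac1{q_{k+1}}\Bigr)\log|\Sigma_k|\Bigr|\le
\begin{cases}CKp_1^{-K}&\text{if }d=1,\\ CK^{-1/d}&\text{if }d\ge2.\end{cases}
\end{equation}
For small $\eps>0$, the entropy is determined within $C\eps$ by pattern counts on lattices of at most $C\eps^{-d}\log(1/\eps)$ cells.
\end{theorem}

For $d=1$ the order of the error is that of \cite{BHL}. The case $d\ge2$ answers the question raised there.

We turn to the Hausdorff dimension, and treat level sets of multiple ergodic averages at the same time. Let $f:(\A^{\N})^r\to\mathbb{R}^D$ be continuous and let $a_1,\dots,a_r\in\M$. Since $\M$ may be enlarged, these can be any positive integers. Put $x^{(m)}=(x_m,x_{m+1},\dots)$ and
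\[
f_j(x)=f(x^{(a_1j)},\dots,x^{(a_rj)}),\qquad A_nf=\frac1n\sum_{j\le n}f_j,\qquad E(\alpha)=\{x\in\X\mid A_nf(x)\to\alpha\}.
\]
For a pattern $u$ on $L_K$, extended by zeros, let $f_{q,i}(u)$ be the value of $f$ at the $r$ sequences $(u(a_tq,a_ti+b))_{b\ge0}$. Set $\Phi_K(u)=\sum_{(q,i)\in L_K}f_{q,i}(u)/q$. For $\theta\in\mathbb{R}^D$ define, downwards from $k=K$,
\[
z(u)=e^{q_K\,\theta\cdot\Phi_K(u)}\quad(u\in\Sigma_K),\qquad
z(u)=\Bigl(\sum_{v\in\Sigma_{k+1},\ v|_{L_k}=u}z(v)\Bigr)^{q_k/q_{k+1}}\quad(u\in\Sigma_k,\ k<K),
\]
and put
\[
P_K(\theta)=\frac1K\log\sum_{u\in\Sigma_1}z(u),\qquad s_K=P_K(0).
\]
The number $s_K$ does not depend on $f$.

\begin{theorem}\label{thm:hausdorff}
Let $0$ be safe.
\begin{enumerate}
\item[(i)] For all $K$, $\ 0\le s_K-(\log N)\dim_H\X\le CK^{-1/d}$.
\item[(ii)] The limit $P(\theta)=\lim_KP_K(\theta)$ exists. Put $P^*(\alpha)=\inf_\theta(P(\theta)-\theta\cdot\alpha)$. Then $E(\alpha)\ne\emptyset$ if and only if $P^*(\alpha)>-\infty$, and in that case
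\[
\dim_HE(\alpha)=\frac{P^*(\alpha)}{\log N}.
\]
\end{enumerate}
\end{theorem}

With no rules, (ii) is a statement about the full shift and has no hypothesis beyond the continuity of $f$.

A \emph{minimal obstruction} is a finitely supported sequence outside $\X$ that enters $\X$ when any one of its nonzero symbols is changed to $0$.

\begin{theorem}\label{thm:compare}
Let $0$ be safe. Then $\dim_H\X=\dim_M\X$ if and only if the supports of the minimal obstructions have bounded diameter. In particular, $\dim_H\X_\Gamma^A<\dim_M\X_\Gamma^A$ for every $\Gamma$ and every hereditary $\Sigma_A$ of positive entropy.
\end{theorem}

Finally, consider arbitrary systems. Let $X_n^\delta$ be the set of words in $\A^n$ that violate at most $\delta n$ of the instances contained in $[1,n]$. Let $\widetilde\X$ be the set of sequences that violate each rule only for a set of $j$ of density zero.

\begin{theorem}\label{thm:general}
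\begin{enumerate}
\item[(i)] There is a mixing shift of finite type $\Sigma_A\subseteq\{0,1\}^{\N}$, of large memory, for which $h(\X_{2,3}^A)$ does not exist.
\item[(ii)] For every system, with or without a safe symbol,
\[
\lim_{\delta\to0}\liminf_{n\to\infty}\frac{\log|X_n^\delta|}n=\lim_{\delta\to0}\limsup_{n\to\infty}\frac{\log|X_n^\delta|}n=\lim_{k\to\infty}\frac{\log|\Sigma_k|}{|L_k|},
\]
and $\dim_H\widetilde\X=\inf_Ks_K/\log N$.
\end{enumerate}
\end{theorem}

Both dimensions of decoupled systems were found by Kenyon, Peres and Solomyak \cite{KPS} for one multiplier, and by Peres, Schmeling, Seuret and Solomyak \cite{PSSS} for several. A single affine or Beatty constraint on two sites is treated in \cite{BHLL,Beatty}. These papers need no safe symbol and give more explicit formulas, but they rely on an exact splitting of $\N$ into independent pieces. We know of no earlier proof that the entropy of \eqref{model} exists, and no earlier formula for the Hausdorff dimension of a coupled system. The spectrum problem was posed in \cite{FLM}. Fan, Schmeling and Wu \cite{FSW} solved it for functions of $(x_j,x_{qj},\dots,x_{q^{r-1}j})$ and described the general case as open; see also \cite{PS}.

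Several ideas below are borrowed. The recursion for $z$ and the averaging over scales in Lemma \ref{lem:down} are modelled on \cite{KPS,PSSS,FSW}. Shearer's inequality is from \cite{CGFS}, and its use for amenable group actions is developed in \cite{DFR}. The random choice in (III) is the correlated sampling of Broder \cite{Broder} and of Kleinberg and Tardos \cite{KT}. That amenability allows one to cut graphs into bounded pieces is familiar from the theory of hyperfinite graphs \cite{Elek}.

Section 2 sets up the lattices. Sections 3 and 4 deal with entropy and Hausdorff dimension, and also prove Theorem \ref{thm:general}(ii). Section 5 compares the dimensions, and Section 6 constructs the counterexample.

\section{Admissible lattices}

The \emph{numbered lattice} $M_k(l)$ is the image of $L_k$ under $(q,i)\mapsto ql+i$.

\begin{lemma}\label{lem:lattice}
For $l\ge q_k$ this map is injective, and it takes the instance anchored at $(q,i)$ to the $(ql+i)$-th instance of the same rule. Every $m\ge q_k^2$ lies in $M_k(l)$ for exactly $k$ values $l\ge q_k$, namely $l=\lfloor m/q_1\rfloor,\dots,\lfloor m/q_k\rfloor$.
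\end{lemma}

\begin{proof}
If $q<q'\le q_k\le l$, then $ql+i<ql+q\le q'l$, so the rows are disjoint. Next, $(a_tq)l+(a_ti+b_t)=a_t(ql+i)+b_t$. Finally, $m$ lies in row $q$ exactly when $l=\lfloor m/q\rfloor$, and distinct rows give distinct $l$ by injectivity.
\end{proof}

In particular $\Sigma_k\ne\emptyset$, because $\X\ne\emptyset$.

\begin{example}\rm
For \eqref{model}, each row of an admissible pattern avoids $11$, and the cells $(q,i)$, $(2q,2i)$, $(3q,3i)$ are never all $1$. The first values are
\[
\begin{array}{|c|c|c|c|c|c|}\hline
k&1&2&3&4&5\\\hline
|L_k|&1&3&6&10&16\\\hline
|\Sigma_k|&2&6&28&224&4392\\\hline
\end{array}
\]
\end{example}

Let $\M'$ be the semigroup generated by $p_2,\dots,p_d$, which is $\{1\}$ if $d=1$. Counting lattice points in a simplex shows that a semigroup with $e$ independent generators has asymptotically a constant times $(\log y)^e$ elements below $y$. Hence $K\asymp(\log q_K)^d$ for $K\ge2$. Each $q'\in\M'$ with $q'<p_1y$ has exactly one multiple $p_1^mq'$, $m\ge0$, in $[y,p_1y)$. Thus
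\begin{equation}\label{window}
|\M\cap[y,p_1y)|=|\M'\cap[1,p_1y)|\sim\kappa(\log y)^{d-1}\qquad(y\to\infty)
\end{equation}
for some $\kappa>0$. We write $H$ for Shannon entropy.

\begin{lemma}[Shearer]\label{lem:shearer}
Let $U=(U_1,\dots,U_n)$ be a random word, and let $S$ be a random subset of $[1,n]$ that contains each index with probability at least $\beta$. Then the mean over $S$ of $H(U|_S)$ is at least $\beta H(U)$. In particular, if a finite family of sets covers each index at least $c$ times, then $cH(U)\le\sum_SH(U|_S)$.
\end{lemma}

\begin{proof}
By the chain rule, $H(U|_S)\ge\sum_{m\in S}H(U_m\mid U_1,\dots,U_{m-1})$. Average over $S$.
\end{proof}

Step (III) uses the following construction. Take a family of numbered lattices, called \emph{tiles}, with weights $\omega_T>0$, such that each site lies in finitely many tiles. Give each tile $T$ an independent exponential \emph{clock} of rate $\omega_T$. Assign each covered site to the tile containing it whose clock rings first. Let $S_T\subseteq T$ be the set of sites assigned to $T$, and let $\Omega(e)$ be the total weight of the tiles that meet a set $e$.

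\begin{lemma}\label{lem:clock}
If $\emptyset\ne e\subseteq T$, then $\Pr(e\subseteq S_T)=\omega_T/\Omega(e)$. Suppose that $e$ has at most $r$ sites, each with $\Omega(\{m\})\le c$, and consider some tiles containing $e$, of total weight $c_e$. Then $\Omega(e)\le c_e+r(c-c_e)$, and $e\subseteq S_T$ holds for one of these tiles with probability at least $1-r(1-c_e/c)$.
\end{lemma}

\begin{proof}
The inclusion $e\subseteq S_T$ says that $T$ rings first among the tiles meeting $e$, which gives the first claim. At each site of $e$, the tiles not under consideration weigh at most $c-c_e$. This bounds $\Omega(e)$. The last probability is thus at least $c_e/(c_e+r(c-c_e))$, and the denominator is at least $c$.
\end{proof}

\section{Entropy of coupled systems}

No safe symbol is assumed in this section until the proof of Theorem \ref{thm:entropy}. For $s\ge1$ let $k(s)=|\M\cap[1,s]|$. Fix a \emph{window} $1\le R<R'$ and put
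\[
\pi(t)=|\M\cap[tR,tR')|,\qquad c=\max_{0<t\le1}\pi(t),\qquad \langle g\rangle=\frac1c\int_R^{R'}g_{k(s)}\frac{ds}{s^2}
\]
for any sequence $(g_k)$. For a rule $\rho$, let $r_\rho$ be its length, $a_\rho$ its largest slope, and $E_{\rho,k}$ its number of instances in $L_k$. The two error terms are
\[
\eta=1-\langle|L|\rangle,\qquad \zeta=\sum_\rho r_\rho\Bigl(\frac1{a_\rho}-\langle E_\rho\rangle\Bigr).
\]

\begin{lemma}\label{lem:errors}
We have $\eta=\int_0^1(1-\pi(t)/c)\,dt$ and $\zeta\le C\bigl(\eta+k(R')/(cR)\bigr)$.
\end{lemma}

\begin{proof}
The substitution $t=q/s$ shows that $q\int_R^{R'}1_{\{s\ge aq\}}s^{-2}ds$ is the length of $\{0<t\le1/a\mid tR\le q<tR'\}$. Summing over $q\in\M$ with $a=1$ gives the first claim. If $b$ is the largest offset of $\rho$, then each row $q\le s/a_\rho$ anchors at least $q-b$ instances of $\rho$ in $L_{k(s)}$. Hence
\[
\langle E_\rho\rangle\ge\frac1c\int_0^{1/a_\rho}\pi(t)\,dt-\frac{b\,k(R')}{cR}\ge\frac1{a_\rho}-\eta-\frac{b\,k(R')}{cR}.\qedhere
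\]
\end{proof}

\begin{proposition}\label{prop:count}
\begin{enumerate}
\item[(i)] $\lim_{\delta\to0}\limsup_n\frac1n\log|X_n^\delta|\le\langle\log|\Sigma|\rangle+\eta\log N$.
\item[(ii)] Fix $\Lambda\ge0$. For large $n$ there are a set $\mathcal B$ of instances in $[1,n]$ and a nonempty set $Y\subseteq\A^n$, whose words violate no instance in $[1,n]$ outside $\mathcal B$, such that
\[
\log|Y|-\Lambda|\mathcal B|\ge n\bigl(\langle\log|\Sigma|\rangle-\Lambda\zeta\bigr)-O(1).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Use the tiles $T_l=M_{k(n/l)}(l)$ with $n/R'<l\le n/R-1$, each of weight $1$, and discard those not contained in $[1,n]$. A discarded tile has $l=\lfloor n/q\rfloor$ for some $q<R'$, so there are boundedly many. Consequently
\begin{equation}\label{riemann}
\sum_lg_{k(n/l)}=cn\langle g\rangle+O(1)
\end{equation}
for every sequence $g$. If $m$ lies in row $q$ of $T_l$, then $l=\lfloor m/q\rfloor$, and $tR<q<tR'$ with $t=m/n$. So the number $c(m)$ of tiles containing $m$ is at most $c$.

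(i) A word of $X_n^\delta$ has at most $e^{n\,o_\delta(1)}$ possible sets of violated instances. Fix one such set, and let $U$ be uniform on the corresponding words. On all but $c\delta n$ tiles, $U$ is always admissible. Apply Lemma \ref{lem:shearer} to the tiles together with $c-c(m)$ copies of each singleton $\{m\}$. By \eqref{riemann} there are $c\eta n+O(1)$ singletons, and
\[
H(U)\le n\langle\log|\Sigma|\rangle+\delta n|L_{k(R')}|\log N+\eta n\log N+O(1).
\]
Let $n\to\infty$ and then $\delta\to0$.

(ii) Run the clocks. Let $Y$ consist of the words obtained by choosing an admissible pattern on each tile $T$, keeping it on $S_T$, and writing $0$ on uncovered sites. If $U_T$ is a uniform admissible pattern on $T$, then $\log|Y|\ge\sum_TH(U_T|_{S_T})$. Each site of $T$ lies in $S_T$ with probability at least $1/c$. So Lemma \ref{lem:shearer} and \eqref{riemann} give
\[
\E\log|Y|\ge n\langle\log|\Sigma|\rangle-O(1).
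\]

Say that a tile \emph{carries} an instance $e$ if $e$ is the image of an instance of its blank lattice. Let $\mathcal B$ be the set of instances $e$ in $[1,n]$ for which no tile $T$ carrying $e$ has $e\subseteq S_T$. Words of $Y$ violate no other instance in $[1,n]$. A rule $\rho$ has $n/a_\rho+O(1)$ instances in $[1,n]$, and their numbers $c_e$ of carrying tiles add up to $cn\langle E_\rho\rangle+O(1)$. Lemma \ref{lem:clock} gives $\E|\mathcal B|\le\zeta n+O(1)$. Choose an outcome at which $\log|Y|-\Lambda|\mathcal B|$ is at least its mean.
\end{proof}

We first apply this to the window $R=q_K$, $R'=p_1q_K$. By \eqref{window}, $\pi(t)=|\M'\cap[1,tR')|$. So $c=|W_K|$, and $\langle\log|\Sigma|\rangle$ is the weighted sum in \eqref{rate}. Also
\[
\eta=\frac1c\sum_{q'\in\M',\ q'<R'}\frac{q'}{R'}.
\]
For $d=1$ this equals $p_1^{-K}$. For $d\ge2$, summing first over the powers of $p_2$ bounds the sum by $O((\log R')^{d-2})$, while $c\asymp(\log R')^{d-1}$. Together with Lemma \ref{lem:errors}, this yields
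\begin{equation}\label{etazeta}
\eta,\zeta=O(Kp_1^{-K})\quad\text{if }d=1,\qquad \eta,\zeta=O(K^{-1/d})\quad\text{if }d\ge2.
\end{equation}

\begin{proposition}\label{prop:relaxed}
The three limits in Theorem \ref{thm:general}(ii) exist and have a common value $\tilde h$. Moreover, $\langle\log|\Sigma|\rangle\to\tilde h$ along every sequence of windows with $\eta,\zeta\to0$.
\end{proposition}

\begin{proof}
Given $\delta>0$ and a window with $\zeta<\delta/2$, take $\Lambda=2(\log N)/\delta$ in Proposition \ref{prop:count}(ii). Since $\log|Y|\le n\log N$, we get $|\mathcal B|\le\delta n$ for large $n$. Thus $Y\subseteq X_n^\delta$, and
\[
\liminf_n\tfrac1n\log|X_n^\delta|\ge\langle\log|\Sigma|\rangle-2\zeta(\log N)/\delta .
\]
Windows with $\eta,\zeta\to0$ exist by \eqref{etazeta}. Comparing with Proposition \ref{prop:count}(i) shows that the first two limits have a common value $\tilde h$, and proves the last assertion.

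It remains to prove that $\log|\Sigma_k|/|L_k|\to\tilde h$. If $d=1$, this ratio equals $\langle\log|\Sigma|\rangle/(1-\eta)$ for the window $[q_k,q_{k+1})$, and we are done.

Let $d\ge2$ and fix $1<\lambda<p_1$. An element $q'\in\M'$ below $\lambda y$ has a multiple $p_1^mq'$ in $[y,\lambda y)$ exactly when $\log_{p_1}(y/q')$ lies, modulo $1$, in a fixed arc of length $\log_{p_1}\lambda$. Group the $q'$ into progressions of ratio $p_2$. Since $\log_{p_1}p_2$ is irrational, Weyl's theorem and \eqref{window} give
\[
|\M\cap[y,\lambda y)|\sim\kappa\,(\log_{p_1}\lambda)(\log y)^{d-1}.
\]
For the windows $R'=\lambda R$, $R\to\infty$, it follows that $\pi(t)/c\to1$ for each $t$. Hence $\eta,\zeta\to0$. It also follows that
\[
\frac{|L_{k(\lambda R)}|}{|L_{k(R)}|}\le1+\frac{\lambda R\,|\M\cap(R,\lambda R]|}{(R/p_1)\,|\M\cap[R/p_1,R)|}\longrightarrow1+\lambda p_1\log_{p_1}\lambda .
\]
The sequence $G_k=|L_k|\log N-\log|\Sigma_k|$ is nonnegative and nondecreasing, because admissible patterns restrict to admissible patterns. Therefore
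\[
\frac{G_{k(R)}}{|L_{k(\lambda R)}|}\le\frac{\langle G\rangle}{\langle|L|\rangle}\le\frac{G_{k(\lambda R)}}{|L_{k(R)}|}.
\]
The middle term tends to $\log N-\tilde h$. Letting $R\to\infty$ and then $\lambda\to1$ gives $G_k/|L_k|\to\log N-\tilde h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:entropy}]
As $0$ is safe, $X_n$ is exactly the set of words that violate no instance in $[1,n]$. Take $\Lambda=\log N$ in Proposition \ref{prop:count}(ii), and change one fixed site of each instance in $\mathcal B$ to $0$. This maps $Y$ into $X_n$ and is at most $N^{|\mathcal B|}$-to-one. Since also $X_n\subseteq X_n^\delta$,
\[
\langle\log|\Sigma|\rangle-\zeta\log N\le\liminf_n\frac{\log|X_n|}n\le\limsup_n\frac{\log|X_n|}n\le\langle\log|\Sigma|\rangle+\eta\log N .
\]
Now \eqref{etazeta} and Proposition \ref{prop:relaxed} give the existence of $h(\X)$, \eqref{rate} and \eqref{limit}.

For $d=1$, the last assertion follows by taking the least $K$ with $Kp_1^{-K}\le\eps$. For $d\ge2$, choose $K$ with $\log q_K\asymp1/\eps$, so that $|W_K|\asymp\eps^{1-d}$ and the error in \eqref{rate} is $O(\eps)$. Put $\lambda=\eps^{-1}\log(1/\eps)$ and $J=\lceil q_K/\lambda\rceil$. For $k\in W_K$, cut $L_k$ into $J$ slices according to the value of $\lfloor Ji/q\rfloor$. A slice has at most
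\[
\sum_{q\le q_k}(q/J+1)=O(\lambda|W_K|+\eps^{-d})=O(\eps^{-d}\log(1/\eps))
\]
cells. An instance anchored at $(q,i)$ meets two slices only if $[i/q,(i+b)/q]$ contains a multiple of $1/J$, where $b$ is the largest offset. So the number of such instances is at most $C\sum_{q\le q_k}\min(q,J)=O(|W_K|J\log\lambda)$.

By the same zeroing argument, replacing $|\Sigma_k|$ by the product of the pattern counts of the slices changes its logarithm by $O(|W_K|J\log\lambda)$. The coefficients in \eqref{rate} add up to at most $1/(|W_K|q_K)$. The total change is therefore $O(\lambda^{-1}\log\lambda)=O(\eps)$.
\end{proof}

\section{Hausdorff dimension and multiple ergodic averages}

For a probability measure $\mu$ on $\A^{L_K}$ put
\[
\cH_K(\mu)=\frac1K\sum_{k=1}^Kv_kH(\mu|_{L_k}),\qquad \cF_K(\mu)=\frac1K\int\Phi_K\,d\mu,
\]
where $v_k=1/q_k-1/q_{k+1}$ for $k<K$ and $v_K=1/q_K$. The function $\cH_K$ is continuous and concave. Summation by parts gives
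\[
K\cH_K(\mu)=\sum_{k\le K}q_k^{-1}H(\text{row }k\mid\text{earlier rows}),
\]
so $\cH_K\le\log N$. We optimize the conditional law of one row at a time, starting from the last, by means of the identity $\max_\beta(H(\beta)+\sum_v\beta_v\log z_v)=\log\sum_vz_v$. Given $u\in\Sigma_k$, the optimal contribution of the later rows and of $\theta\cdot\Phi_K$ is then $q_k^{-1}\log z(u)$. Thus
\begin{equation}\label{variational}
P_K(\theta)=\max\{\cH_K(\mu)+\theta\cdot\cF_K(\mu)\mid\mu\text{ a probability measure on }\Sigma_K\}.
\end{equation}

After adding dummy variables to $f$, we may assume that $a_1,\dots,a_r$ include all slopes of the rules. Let $B$ exceed all offsets, and put
\[
e_j=\{a_tj+b\mid t\le r,\ 0\le b<B\}.
\]
This set contains the $j$-th instance of every rule. A function $g$ is \emph{$B$-local} if it depends on the first $B$ coordinates of each argument. In that case $g_j(x)$ depends only on $x|_{e_j}$.

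Call $(q,i)\in L_K$ \emph{inner} if $q\max_ta_t\le q_K$ and $i\le q-B$. Then $e_{ql+i}\subseteq M_K(l)$, and every rule anchored at $(q,i)$ is an instance of $L_K$. Put $\eps_K=K^{-1/d}$. By \eqref{window} and $\sum_{q\in\M}1/q<\infty$,
\begin{equation}\label{inner}
\frac1K\sum_{(q,i)\in L_K}\frac1q=1,\qquad \frac1K\sum_{(q,i)\text{ not inner}}\frac1q\le C_B\,\eps_K .
\end{equation}

Fix a sequence of local functions $g$ converging uniformly to $f$. Write $\cF_K^g$ for the functional built from $g$. By \eqref{inner} it differs from $\cF_K$ by at most $\|f-g\|$. Put
\[
\delta(\eps)=\inf_g\,(2\|f-g\|+C_g\eps),
\]
where $C_g$ is a constant, independent of $K$ and of all measures, large enough for the next two proofs. Then $\delta(\eps)\to\delta(0)=0$ as $\eps\to0$.

The first result passes from sequences to lattices.

\begin{lemma}\label{lem:down}
Let $\nu$ be a probability measure on $\widetilde\X$. Suppose that $\liminf_nH_\nu(x_1\cdots x_n)/n\ge s$ and that $\limsup_n|A_nf-\alpha|\le\delta'$ almost everywhere. Then for each $K$ there is a probability measure $\mu$ on $\Sigma_K$ with
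\[
\cH_K(\mu)\ge s,\qquad |\cF_K(\mu)-\alpha|\le\delta'+\delta(\eps_K).
\]
\end{lemma}

\begin{proof}
Let $\nu_l$ be the law of the pattern $(q,i)\mapsto x_{ql+i}$ on $L_K$. Let $\bar\mu_M$ be the average of $\nu_l$, $q_K\le l\le M$, with weights proportional to $1/l$, and let $\mu$ be a limit point as $M\to\infty$. The $\nu$-probability of violating the $j$-th instance of a rule tends to $0$ in Ces\`aro mean. So $\mu$ is carried by $\Sigma_K$.

By Lemmas \ref{lem:lattice} and \ref{lem:shearer},
\[
H_\nu(x_1\cdots x_n)\le O(1)+\frac1K\sum_{q_K\le l\le n}H\bigl(\nu_l|_{L_{\min(K,k(n/l))}}\bigr).
\]
Multiply by $1/(n(n+1))$ and sum over $n\le M$. For fixed $l$, the values of $n$ with $\min(K,k(n/l))=k$ have total weight at most $v_k/l$. Hence
\[
(s-o(1))\log M\le\sum_{q_K\le l\le M}\frac{\cH_K(\nu_l)}l+O(1),
\]
and concavity gives $\cH_K(\mu)\ge s$.

Let $g$ be $B$-local. At an inner cell, $\int g_{q,i}\,d\nu_l=\int g_{ql+i}\,d\nu$. For each $q$,
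\[
\sum_{q_K\le l\le M}\ \sum_{0\le i<q}\frac1{ql}\int g_{ql+i}\,d\nu=\sum_{j\le M}\frac1j\int g_j\,d\nu+O(1).
\]
By \eqref{inner}, $\cF_K^g(\bar\mu_M)$ is therefore within $C_g\eps_K+o(1)$ of the logarithmic mean of the numbers $\int g_j\,d\nu$, $j\le M$. By bounded convergence and partial summation, that mean is within $\delta'+\|f-g\|+o(1)$ of $\alpha$. This proves the second estimate.
\end{proof}

The second result passes from lattices to sequences.

\begin{proposition}\label{prop:up}
Consider either of the following situations.
\begin{enumerate}
\item[(a)] For one $K$ we are given a probability measure $\mu_K$ on $\Sigma_K$. Put $s=\cH_K(\mu_K)$, $\alpha=\cF_K(\mu_K)$ and $\eps=\eps_K$.
\item[(b)] For every $K$ we are given a probability measure $\mu_K$ on $\Sigma_K$, and $\cF_K(\mu_K)\to\alpha$. Put $s=\liminf_K\cH_K(\mu_K)$ and $\eps=0$.
\end{enumerate}
If $0$ is safe, there is a probability measure $\nu$ on $\X$ such that almost everywhere
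\begin{equation}\label{updim}
\liminf_n-\frac1n\log\nu[x_1\cdots x_n]\ge s-C\eps,\qquad\limsup_n|A_nf-\alpha|\le\delta(\eps).
\end{equation}
In case (b), without a safe symbol, there is such a measure on $\widetilde\X$.
\end{proposition}

\begin{proof}
\emph{The construction.} In case (a), let $\psi_K\equiv1$ and $\psi_{K'}\equiv0$ for $K'\ne K$. In case (b), let
\[
\psi_K(l)=\max(0,\,1-|\log\log l-K|).
\]
In both cases $\sum_K\psi_K(l)=1$ for large $l$. The tiles are the lattices $M_K(l)$ with $l\ge q_K$ and $\psi_K(l)>0$, and their weights are $\psi_K(l)/K$. Run the clocks. Independently, choose a pattern $U_T$ of law $\mu_K$ on each tile $T=M_K(l)$. Let $x$ equal $U_T$ on $S_T$, and $0$ on uncovered sites. Let $\nu_\tau$ be the law of $x$ given the clocks $\tau$.

Call a quantity \emph{small} if it is at most a fixed power of $\log n$ for large $n$. Since $q_K\le p_1^K$, the tiles that meet $[1,n]$ have small size, and each site in $[1,n]$ lies in a small number of tiles. Put $n_0=ne^{-\sqrt{\log n}}$. The tiles with $l<n_0$ have total size $o(n)$. For $n_0\le l\le n$, at most three values of $K$ occur, and $\psi_K(l)=\psi_K(n)+o(1)$ uniformly. In particular,
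\begin{equation}\label{unit}
\Omega(\{m\})=\sum_K\frac1K\sum_{k\le K}\psi_K(\lfloor m/q_k\rfloor)=1+o(1)\qquad(m\to\infty).
\end{equation}

\emph{Expected information.} The quantity $I_n=-\log\nu_\tau[x_1\cdots x_n]$ is a sum over the tiles $T$. The term for $T$ is minus the logarithm of the probability, under the law of $U_T$, of the observed pattern on $S_T\cap[1,n]$. By Lemmas \ref{lem:shearer} and \ref{lem:clock} and by \eqref{unit}, a tile with $l\ge n_0$ contributes at least $(1-o(1))\,\omega_TH(U_T|_{T\cap[1,n]})$ to $\E I_n$. For given $k\le K$, there are $v_kn+O(n_0)$ values $l\ge n_0$ for which $k$ is the largest index up to $K$ with $q_k(l+1)\le n$. For these, $T\cap[1,n]\supseteq M_k(l)$. Hence
\begin{equation}\label{meanI}
\E I_n\ge n\sum_K\psi_K(n)\cH_K(\mu_K)-o(n)\ge sn-o(n).
\end{equation}

\emph{Expected averages.} Fix $B$. Say that $M_K(l)$ \emph{carries} $j$ if $j=ql+i$ for an inner cell $(q,i)$, and let $c_j$ be the total weight of the tiles carrying $j$. Call $j$ \emph{good} if $e_j\subseteq S_T$ for a tile $T$ carrying $j$, and \emph{bad} otherwise. If $j$ is good, $x$ violates no $j$-th instance. By Lemma \ref{lem:clock} and \eqref{unit}, both $\Pr(j\text{ is bad})$ and $|\Omega(e_j)-1|$ are at most $C_B(1-c_j)+o(1)$. So for $B$-local $g$,
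\[
\Bigl|\E g_j(x)-\sum_{T\text{ carries }j}\omega_T\int g_{q,i}\,d\mu_K\Bigr|\le C_g(1-c_j)+o(1),
\]
where $K$ and $(q,i)$ are those belonging to $T$ and $j$.

Sum over $j\le n$. A given inner cell $(q,i)$ of $L_K$ occurs for $n/q+O(n_0)$ values $l\ge n_0$, each time with weight $(\psi_K(n)+o(1))/K$. By \eqref{inner} we get first $\sum_{j\le n}(1-c_j)\le C_B\eps n+o(n)$, and then
\begin{equation}\label{meanA}
\begin{gathered}
\E\,|\{j\le n\mid j\text{ is bad}\}|\le C_B\eps n+o(n),\\
\Bigl|\E A_ng-\sum_K\psi_K(n)\cF^g_K(\mu_K)\Bigr|\le C_g\eps+o(1).
\end{gathered}
\end{equation}

\emph{Concentration.} Each of $I_n$, $nA_ng$ and the number of bad $j\le n$ is a sum of $O(n)$ terms. Each term depends on the clocks and patterns of a small number of tiles, and each tile affects a small number of terms. The second moments of the terms are small as well. For $I_n$ this holds because the term of $T$ exceeds $|T|\log N+y$ with probability at most $e^{-y}$. So the three variances are at most $n$ times a small quantity.

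By Chebyshev's inequality and the Borel--Cantelli lemma, the three sums are almost surely within $o(n)$ of their means as $n$ runs through the squares. Since $I_n$ is nondecreasing and the other terms are bounded, we can interpolate between squares. Thus \eqref{meanI} and \eqref{meanA} give, almost surely,
\[
\liminf_nI_n/n\ge s,\qquad\limsup_n|A_nf-\alpha|\le2\|f-g\|+C_g\eps\quad\text{for all our }g,
\]
and the bad $j$, for the least permitted $B$, have upper density at most $C\eps$. Fix $\tau$ for which all this holds $\nu_\tau$-almost everywhere. In case (b), $\nu_\tau$ is carried by $\widetilde\X$, which proves the last assertion.

\emph{Removing the violations.} Let $0$ be safe. Let $Z$ be the union of the sets $e_j$ over the bad $j$, again for the least permitted $B$. It depends only on $\tau$ and has upper density at most $C\eps$. Let $x'$ be $x$ with zeros on $Z$, and let $\nu$ be the law of $x'$ under $\nu_\tau$. Then $x'\in\X$, and $|A_ng(x')-A_ng(x)|\le C_g\eps+o(1)$.

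A prefix of $x'$ of length $n$ comes from at most $N^{|Z\cap[1,n]|}$ prefixes of $x$. Hence the event
\[
\nu[x_1'\cdots x_n']>n^2N^{|Z\cap[1,n]|}\,\nu_\tau[x_1\cdots x_n]
\]
has $\nu_\tau$-measure at most $n^{-2}$. Almost surely it occurs only finitely often, and \eqref{updim} follows.
\end{proof}

We use two standard facts about a Borel set $F\subseteq\A^{\N}$; see \cite{BP}. If $\dim_HF>s/\log N$ with $s\geq0$, then $F$ carries a probability measure with $\nu[u]=O(e^{-s|u|})$ for all words $u$ (Frostman). If $F$ carries a probability measure with $\liminf_n-\frac1n\log\nu[x_1\cdots x_n]\ge s$ almost everywhere, then $\dim_HF\ge s/\log N$ (Billingsley). In both situations $\liminf_nH_\nu(x_1\cdots x_n)/n\ge s$, by Fatou's lemma. For $s=0$ and any nonempty $F$, a point mass serves as a Frostman measure.

\begin{proof}[Proof of Theorem \ref{thm:hausdorff} and completion of Theorem \ref{thm:general}(ii)]
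First take $f=0$. Frostman's lemma, Lemma \ref{lem:down} and \eqref{variational} give $(\log N)\dim_H\widetilde\X\le s_K$ for all $K$. Proposition \ref{prop:up}(b), applied to maximizers of $\cH_K$, gives $(\log N)\dim_H\widetilde\X\ge\liminf_Ks_K$. This finishes Theorem \ref{thm:general}(ii). If $0$ is safe, Proposition \ref{prop:up}(a) gives $(\log N)\dim_H\X\ge s_K-C\eps_K$. As $\X\subseteq\widetilde\X$, Theorem \ref{thm:hausdorff}(i) follows.

Now let $0$ be safe and $f$ arbitrary. Apply Proposition \ref{prop:up}(a) to a maximizer in \eqref{variational}, and then Lemma \ref{lem:down} with $K'$ rows. We obtain
\[
P_{K'}(\theta)\ge P_K(\theta)-C\eps_K-|\theta|\bigl(\delta(\eps_K)+\delta(\eps_{K'})\bigr)
\]
for all $K,K'$. So $P_K$ converges, and with $\delta_K=C\eps_K+\delta(\eps_K)\to0$,
\begin{equation}\label{Prate}
|P_K(\theta)-P(\theta)|\le\delta_K(1+|\theta|).
\end{equation}

Suppose that $E(\alpha)\ne\emptyset$. Lemma \ref{lem:down}, applied to Frostman measures on $E(\alpha)$, gives
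\[
(\log N)\dim_HE(\alpha)\le P_K(\theta)-\theta\cdot\alpha+\delta_K|\theta|
\]
for all $K$ and $\theta$. Hence $(\log N)\dim_HE(\alpha)\le P^*(\alpha)$, and in particular $P^*(\alpha)>-\infty$.

Conversely, suppose that $P^*(\alpha)>-\infty$. By \eqref{variational} and \eqref{Prate},
\[
\inf_\theta\max_\mu\bigl(\cH_K(\mu)+\theta\cdot(\cF_K(\mu)-\alpha)+\delta_K|\theta|\bigr)\ge P^*(\alpha)-\delta_K .
\]
The expression is continuous, convex in $\theta$, and concave in $\mu$, which ranges over a compact convex set. The minimax theorem \cite{Sion} allows us to exchange the two extrema. So there is a measure $\mu_K$ on $\Sigma_K$ with
\[
|\cF_K(\mu_K)-\alpha|\le\delta_K,\qquad \cH_K(\mu_K)\ge P^*(\alpha)-\delta_K.
\]
Proposition \ref{prop:up}(b) now yields a measure carried by $E(\alpha)$. Thus $E(\alpha)\ne\emptyset$ and $(\log N)\dim_HE(\alpha)\ge P^*(\alpha)$.
\end{proof}

\section{Comparison of the two dimensions}

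In this section $0$ is safe. Each minimal obstruction is the word of a rule written on the sites of one instance. A sequence lies outside $\X$ exactly when it agrees with some minimal obstruction on the support of the latter.

\begin{lemma}\label{lem:periodic}
For each rule, the set of $j$ whose instance gives a minimal obstruction is eventually periodic.
\end{lemma}

\begin{proof}
For large $j$ the sites of the instance are distinct. Minimality fails exactly when a proper subset of them is occupied by an instance of some rule, with matching symbols. There are finitely many ways to match the indices. Each gives equations $a'_tj'+b'_t=a_{\phi(t)}j+b_{\phi(t)}$ for an integer $j'$. Eliminating $j'$ leaves a congruence on $j$ and some linear equations, each of which holds for all $j$ or for at most one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compare}]
Suppose that the diameters are bounded. Then a rule with two different slopes gives only finitely many minimal obstructions. By Lemma \ref{lem:periodic}, there are $n_0$ and $n_1\ge1$ such that translation by $n_1$ takes minimal obstructions supported in $(n_0,\infty)$ to minimal obstructions. So the closed set $Y=\{y\mid0^{n_0}y\in\X\}$ is mapped into itself by the $n_1$-th power of the shift. By Furstenberg's theorem \cite{Fur}, such a set has equal Hausdorff and Minkowski dimensions. Since $|X_n|\le N^{n_0}|Y_{n-n_0}|$, we get $\dim_M\X\le\dim_HY\le\dim_H\X$, and equality follows.

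Suppose that the diameters are unbounded. Then some rule with two different slopes gives a minimal obstruction $u_j$ for all $j$ in an infinite arithmetic progression. Let $a$ be its least slope. For large $n$, consider the $j$ in the progression with
\[
\frac n{a+1/2}\le j\le\frac n{a+1/4}.
\]
The sites of $u_j$ of slope $a$ lie in $[1,n]$, and its other sites lie beyond $n$. Let $m_j$ be the first of its sites, and let $u_j'$ be $u_j$ with a $0$ at $m_j$.

Join two sites if they belong to a common instance. This graph has bounded degree. Let $D_j$ and $D'_j$ be the balls of radii $1$ and $2$ about $m_j$. Choose a set $J$ of at least $c_1n$ of our indices such that the $m_j$ are at mutual distance at least $6$. Then no instance meets two of the $D'_j$. All the $D'_j$ lie in $[1,n']$, where $n'=C_1n$ for a fixed integer $C_1$. Define
\[
\xi_j(x)=1_{\{x=u'_j\text{ on }D_j\cap[1,n]\}}-1_{\{x=u_j\text{ on }D_j\cap[1,n]\}},\qquad\xi=\sum_{j\in J}\xi_j .
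\]

First let $x$ be uniform on $X_n$, and condition on all sites other than the $m_j$, $j\in J$. The $x_{m_j}$ are then independent and uniform on their permitted values. If $x$ agrees with $u_j$ on the rest of $D_j\cap[1,n]$, then both $0$ and $u_j(m_j)$ are permitted, because $u_j$ is minimal and part of its support lies beyond $n$. Otherwise $\xi_j=0$. So the $\xi_j$ are independent with mean $0$.

Next let $x$ be uniform on $X_{n'}$, and condition on all sites outside the $D'_j$. The patterns on the $D'_j$ are independent and uniform among the permitted ones. Changing $x_{m_j}$ to $0$ maps the permitted patterns with $\xi_j=-1$ injectively to those with $\xi_j=1$.

The pattern $u_j'|_{D'_j}$ is permitted. Indeed, an instance that it helped to violate would meet the support of $u_j'$, which lies in $D_j$. That instance would lie within $D_j'$, contradicting $u'_j\in\X$. This pattern has $\xi_j=1$. It is not in the image of the injection, since $u_j|_{D_j'}$ is forbidden. Therefore $\xi_j$ has conditional mean at least $N^{-|D'_j|}\ge c_2>0$.

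By Hoeffding's inequality there is $c_3>0$ such that $\xi\ge c_2|J|/2$ holds for at most $e^{-c_3n}|X_n|$ words of $X_n$, and $\xi<c_2|J|/2$ holds for at most $e^{-c_3n}|X_{n'}|$ words of $X_{n'}$. The cylinders of these two families of words cover $\X$. With $s=h(\X)-c_3/(2C_1)$, the sum of $e^{-s|u|}$ over all these words $u$ is at most $e^{-c_3n/2+o(n)}$, which tends to $0$. Hence $\dim_H\X\le s/\log N<\dim_M\X$.

Finally, a hereditary $\Sigma_A$ of positive entropy contains every sequence whose ones are far from each other and from the origin. So for large $j$, the indicator of $\{j\}\cup j\Gamma$ is a minimal obstruction of $\X_\Gamma^A$, and these have unbounded diameter.
\end{proof}

\section{Coupled systems without a safe symbol}

The example for Theorem \ref{thm:general}(i) forces a colouring with $c_{2j}=c_{2j+1}=1-c_j$, and allows a free symbol only where the colour is $1$. The density of that colour oscillates.

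Let $\ell\equiv3\pmod8$ be a large prime and $\chi$ the Legendre symbol modulo $\ell$, so that $\chi(2)=-1$. We read fractions as residues modulo $\ell$. Put
\[
\begin{gathered}
V=\{-b/2,\,-b,\,-3b/2\mid b=1,5,14,22\}\cup\{13,17,34\},\\
V^*=\{va/a'\mid v\in V,\ a,a'\in\{1,2,3\}\},\qquad O=\{k\mid\chi(k)=1\}\setminus V^*.
\end{gathered}
\]

\begin{lemma}\label{lem:residues}
For large $\ell$ the following hold.
\begin{enumerate}
\item[(i)] If $k,2k,3k\in O\cup V$, then $k\equiv-b/2$ for some $b\in\{1,5,14,22\}$.
\item[(ii)] If $s\not\equiv0$, there is $k$ with $k+s,\,2k+s,\,3k+s\in O$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $\chi(2)=-1$, the residues $k$ and $2k$ are not both in $O$. So one of them is in $V$. Then all three are in $V^*$, hence in $V$. For large $\ell$, the congruences involved are equalities of rational numbers, and inspection of $V$ gives the claim.

(ii) The three linear forms have distinct roots. Weil's bound \cite[Theorem 5.41]{LN} says that $\sum_k\chi(F(k))=O(\sqrt\ell)$ for nonconstant squarefree $F$ of degree at most $3$. Hence $\sum_k\prod_{a=1}^3(1+\chi(ak+s))=\ell+O(\sqrt\ell)$, and all three values are nonzero squares for $\ell/8+O(\sqrt\ell)$ residues $k$. Only boundedly many of these $k$ involve $V^*$.
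\end{proof}

For a \emph{colour} $c\in\{0,1\}$ and an integer $0\le y\le c$, define an \emph{ordinary block} of length $\ell$. Its letters are indexed by the integers in $(-\ell/2,\ell/2)$, regarded as residues, and they are
\begin{itemize}
\item $1$ on $O$, at $17$ and $34$, and at the four residues $-3b/2$;
\item $c$ at $-b/2$ and $-b$ for $b=1,14$;
\item $1-c$ at $-b/2$ and $-b$ for $b=5,22$;
\item $y$ at $13$, and $0$ elsewhere.
\end{itemize}
There are three ordinary blocks. Add the \emph{long block} $01^{100\ell}0$. Let $\Sigma_A$ consist of all right-infinite tails of bi-infinite concatenations of the four blocks. A stretch of ordinary blocks has \emph{phase} $s$ if site $m$ holds the letter with index $m+s$ modulo $\ell$.

\begin{lemma}
$\Sigma_A$ is a mixing shift of finite type.
\end{lemma}

\begin{proof}
Ordinary blocks have $0$ at index $0$, so runs of at least $\ell$ ones locate the long blocks. Within a stretch of ordinary blocks, any $\ell$ consecutive letters determine the phase. Otherwise, for some $s\not\equiv s'$, we would have $\chi(m+s)=\chi(m+s')$ for all but boundedly many residues $m$, whereas $\sum_m\chi(m+s)\chi(m+s')=-1$.

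The division of a bi-infinite concatenation into blocks can thus be read from windows of bounded length. So the two-sided shift is conjugate to the edge shift of four loops at a common vertex. Their lengths $\ell$ and $100\ell+2$ are coprime, which gives mixing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}(i)]
Let $x\in\X_{2,3}^A$. Since $x_1x_2x_3=0$, a long block whose run of ones starts at or before site $1$ ends by site $3$.

Suppose that there is a later long block, and that the run of the first one starts at $n\ge2$. If $n\le30\ell$, the run contains $n,2n,3n$, which is impossible. So $n>30\ell$, and $[4,n-2]$ is covered by ordinary blocks of some phase $s$. If $s\not\equiv0$, Lemma \ref{lem:residues}(ii) gives a violation with $4\le k\le\ell+3$. If $s\equiv0$, choose $k\equiv17$ with $n\le3k<n+3\ell$. Then $k$ and $2k$ lie in $[4,n-2]$, and $x_k=x_{2k}=x_{3k}=1$, again a violation.

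So $[4,\infty)$ is covered by ordinary blocks, and their phase is $0$ by Lemma \ref{lem:residues}(ii). Let $c_j$ be the colour of the block centred at $\ell j$. By Lemma \ref{lem:residues}(i), the only constraints that can fail in phase $0$ are those with $2k=\ell i-b$, where $b\in\{1,5,14,22\}$ and $i\equiv b\pmod2$. For these, $x_{3k}=1$, the site $2k$ lies in block $i$, and $k$ lies in block $\lfloor i/2\rfloor$. The values $b=14,22$ give
\[
c_jc_{2j}=(1-c_j)(1-c_{2j})=0,
\]
and $b=1,5$ give the same with $2j+1$ in place of $2j$. Hence
\[
c_{2j}=c_{2j+1}=1-c_j\qquad(j\ge1).
\]
Conversely, either of the two such colourings, with $c_0=1-c_1$ and arbitrary symbols $y_j\le c_j$, gives a point of $\X_{2,3}^A$.

Let $\beta(J)$ be the number of $1\le j\le J$ for which $\lfloor\log_2j\rfloor$ is even. We have shown that
\[
\log|X_{\ell J}|=\max(\beta(J),J-\beta(J))\log2+O(1).
\]
The maximum divided by $J$ tends to $2/3$ along $J=2^i$, and to $1/2$ along $J=\lfloor2^{i+2}/3\rfloor$. So the entropy does not exist.
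\end{proof}

\begin{remark}\rm
The proof of \cite[Theorem 1.4]{BHL} also fills sites with zeros, and although the arXiv version states it for general $A$, some hypothesis is needed. Let $Q=2$, and let $A$ forbid only $00$. Then $x_j=1$ forces $x_{2j}=0$ and $x_{2j\pm1}=1$. Since $x_1=1$ or $x_2=1$, induction gives $x_m=1$ and $x_{2m}=0$ for all odd $m\ge3$. So the entropy is at most $\frac14\log2$, whereas the lower bound stated there for $k=2$ equals $\frac16\log6$.
\end{remark}

\begin{remark}\rm
Among $2\times2$ transition matrices, only three have positive entropy. Two of them are hereditary, and the third is the matrix forbidding $00$. For that matrix and $\Gamma=\{2,3\}$, Theorem \ref{thm:general}(ii) applies, but we have not decided whether the limit defining $h(\X_{2,3}^A)$ exists. Nor do we obtain a closed form for the entropy of \eqref{model}.
\end{remark}

\begin{thebibliography}{99}

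\bibitem{Beatty} J.-C. Ban, W.-G. Hu and G.-Y. Lai, \emph{Hausdorff dimensions of Beatty multiple shifts}, arXiv:2507.10982.

\bibitem{BHLL} J.-C. Ban, W.-G. Hu, G.-Y. Lai and L. Liao, \emph{Hausdorff dimensions of affine multiplicative subshifts}, Adv. Math. 471 (2025); arXiv:2402.18822.

\bibitem{BHL} J.-C. Ban, W.-G. Hu and S.-S. Lin, \emph{Pattern generation problems arising in multiplicative integer systems}, Ergodic Theory Dynam. Systems 39 (2019), 1234--1260. Theorem and section numbers refer to arXiv:1207.7154.

\bibitem{BP} C. J. Bishop and Y. Peres, \emph{Fractals in Probability and Analysis}, Cambridge University Press, 2017.

\bibitem{Broder} A. Z. Broder, \emph{On the resemblance and containment of documents}, Compression and Complexity of Sequences, IEEE, 1997, 21--29.

\bibitem{CGFS} F. R. K. Chung, R. L. Graham, P. Frankl and J. B. Shearer, \emph{Some intersection theorems for ordered sets and graphs}, J. Combin. Theory Ser. A 43 (1986), 23--37.

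\bibitem{DFR} T. Downarowicz, B. Frej and P.-P. Romagnoli, \emph{Shearer's inequality and infimum rule for Shannon entropy and topological entropy}, Contemp. Math. 669 (2016), 63--75.

\bibitem{Elek} G. Elek, \emph{Finite graphs and amenability}, J. Funct. Anal. 263 (2012), 2593--2614.

\bibitem{FLM} A.-H. Fan, L. Liao and J.-H. Ma, \emph{Level sets of multiple ergodic averages}, Monatsh. Math. 168 (2012), 17--26.

\bibitem{FSW} A.-H. Fan, J. Schmeling and M. Wu, \emph{Multifractal analysis of some multiple ergodic averages}, Adv. Math. 295 (2016), 271--333.

\bibitem{Fur} H. Furstenberg, \emph{Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation}, Math. Systems Theory 1 (1967), 1--49.

\bibitem{KPS} R. Kenyon, Y. Peres and B. Solomyak, \emph{Hausdorff dimension for fractals invariant under multiplicative integers}, Ergodic Theory Dynam. Systems 32 (2012), 1567--1584.

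\bibitem{KT} J. Kleinberg and \'E. Tardos, \emph{Approximation algorithms for classification problems with pairwise relationships: metric labeling and Markov random fields}, J. ACM 49 (2002), 616--639.

\bibitem{LN} R. Lidl and H. Niederreiter, \emph{Finite Fields}, 2nd ed., Cambridge University Press, 1997.

\bibitem{PSSS} Y. Peres, J. Schmeling, S. Seuret and B. Solomyak, \emph{Dimensions of some fractals defined via the semigroup generated by 2 and 3}, Israel J. Math. 199 (2014), 687--709.

\bibitem{PS} Y. Peres and B. Solomyak, \emph{Dimension spectrum for a nonconventional ergodic average}, Real Anal. Exchange 37 (2011/12), 375--388.

\bibitem{Sion} M. Sion, \emph{On general minimax theorems}, Pacific J. Math. 8 (1958), 171--176.

\end{thebibliography}

\end{document}
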